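\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frob}{\operatorname{Frob}}

\newenvironment{Proof}[1][Proof]{\par\noindent{\sc #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\vspace{3mm}\par}
\newenvironment{Remark}{\vspace{3mm}\par\noindent{\sc Remark:}}{\vspace{3mm}\par}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
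\newtheorem{Question}[Theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $k$. Creutz proved the conjecture of Lang and Tate that finitely many local torsors under $A$ always come from a global torsor. We show that if the local torsors are killed by $n$, then the global one can be chosen to have period dividing $cn$, index dividing $cn^g$, and local points at all the remaining primes with at most $\nu(A)$ exceptions. Here $c$ depends only on $A/k$, and $\nu(A)\le g$ is an explicit number, equal to $1$ for simple $A$. The exponent $g$ and the number $\nu(A)$ are sharp. In genus one the period and the index can be made equal. We also show that the existence of a bound for the period which is uniform in $A$ is equivalent to a strong form of the uniform boundedness conjecture for $p$-primary torsion.
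\end{abstract}

\title[Period, index and support]{Period, index and support in the Grunwald-Wang theorem for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be a number field. The Grunwald-Wang theorem extends finitely many characters of decomposition groups to a character of the absolute Galois group $G_k$. Its usefulness comes largely from a bound: if the local characters have order dividing $n$, then the global one can be taken to cut out an extension of degree dividing $2n$.

Lang and Tate \cite[p. 683]{LT} conjectured an analog for torsors under an abelian variety $A/k$. This was proved by Creutz \cite[Theorem 1.3]{Cr}, who showed that $\HH^1(k,A)\to\prod_{v\in S}\HH^1(k_v,A)$ is onto for every finite set of primes $S$. Our subject is the size of the global torsor. It can be measured by the {\em period} (the order in $\HH^1(k,A)$), by the {\em index} (the least positive degree of a zero-cycle), and by the set of primes where there is no local point. It is the index which corresponds to the degree of the extension above.

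By a {\em local problem of level $n$} for $A$ we mean a set of primes $S$ of Dirichlet density zero, together with an element $(\alpha_v)$ of $\bigoplus_{v\in S}\HH^1(k_v,A)[n]$. The problem is {\em finite} if $S$ is. A {\em solution} is a class $\alpha\in\HH^1(k,A)$ with $\res_v(\alpha)=\alpha_v$ for all $v\in S$. Its {\em auxiliary primes} are the $v\notin S$ with $\res_v(\alpha)\ne0$.

\begin{Question}\label{Q1}
How small can one make the period, the index and the number of auxiliary primes of a solution?
\end{Question}

\begin{Question}\label{Q2}
Can the period be bounded in terms of $n$, $\dim A$ and $[k:\Q]$ alone?
\end{Question}

For finite problems Creutz showed that period dividing $n$ is not always possible, but that it is when $n$ has no prime factor below a constant depending on $A/k$ \cite[Theorems 1.4 and 1.5]{Cr}. The latter result rests on the work of Dvornicich and Zannier \cite{DZ} and on Serre's theorem on homotheties. If the Tate-Shafarevich group is finite, a theorem of Tate says that auxiliary primes can be avoided exactly when $(\alpha_v)$ is orthogonal to the rational points of the dual variety \cite[I.6.26]{Mi}.

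A torsor of period $n$ and dimension $g$ has index dividing $n^{2g}$ \cite{LT}. For odd $n$ and strongly principally polarized $A$, Clark improved this to $g!\,n^{g+1}$ over number fields, and to $g!\,n^g$ over $p$-adic fields and for everywhere locally trivial torsors \cite[Theorems 2, 3 and 5]{Cl1}. One cannot expect $n^g$ for all global torsors: every elliptic curve has torsors of period $n$ and index $n^2$ \cite{CS}. Genus one curves of given index are constructed in \cite{Cl2,Sh}, though not as solutions of arbitrary local problems.

\subsection{Statement of results}
Suppose $A$ is $k$-isogenous to $\prod B_i^{r_i}$, where the $B_i$ are simple over $k$ and pairwise nonisogenous. Let $D_i=\End_k(B_i)\otimes\Q$, and put
\[ h_i=\frac{2\dim B_i}{[D_i:\Q]}\,,\qquad \nu(A)=\max_i\,\lceil r_i/h_i\rceil\,.\]
The number $h_i$ is the dimension of $\HH_1(B_i(\C),\Q)$ over $D_i$. Thus $\nu(A)\le\dim A$, and $\nu(A)=1$ if no simple factor is repeated. (The condition $r_i\le h_i$ occurs, for a different local-global question, in \cite{BK}.)

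\begin{Theorem}[small solutions]\label{main}
Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $k$. There is an integer $c=c(A,k)\ge 1$ such that, for every $n$, every local problem of level $n$ for $A$ has a solution $\alpha$ for which
\begin{enumerate}
\item the period of $\alpha$ divides $cn$,
\item the index of $\alpha$ divides $cn^g$, and
\item $\alpha$ has at most $\nu(A)$ auxiliary primes.
\end{enumerate}
When $n$ is prime to $c$, the factor $c$ may be omitted in {\rm(1)} and {\rm(2)}.
\end{Theorem}

Nothing is assumed about the Tate-Shafarevich group, the Galois image or the polarizations of $A$. Statement (1) alone is a fairly direct consequence of Serre's theorem and the duality results of \cite{Cr}. The main points are (2) and (3), and neither can be improved in general.

\begin{Theorem}[sharpness]\label{sharp}\hfill
\begin{enumerate}
\item For every $g\ge 1$ there are an abelian variety $A/k$ of dimension $g$ and, for infinitely many $n$, a finite local problem of level $n$ all of whose solutions have index divisible by $n^g$.
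\item If some point of $A(k)$ generates a Zariski dense subgroup of $A$, then there is a finite local problem for $A$ all of whose solutions have at least $\nu(A)$ auxiliary primes.
\end{enumerate}
\end{Theorem}

For genus one curves over local fields the period equals the index \cite{Li}. So in dimension one we obtain the full analog of the Grunwald-Wang theorem, with the global index bounded by a constant times the least common multiple of the local ones. Here one can be more precise.

\begin{Theorem}[genus one]\label{genusone}
Let $E$ be an elliptic curve over a number field $k$.
\begin{enumerate}
\item There is an integer $c=c(E,k)$ such that every local problem of level $n$ for $E$ has a solution with exactly one auxiliary prime, whose period and index are both equal to $cn$.
\item Suppose that no nonzero class in $\HH^1(k,E[n])$ is locally trivial almost everywhere, as is the case whenever $n$ is squarefree. Then every finite local problem of level $n$ for $E$ has a solution of index dividing $n$.
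\end{enumerate}
\end{Theorem}

For $g\ge2$ the bound $cn^g$ is optimal as a function of $n$, but we have not been able to decide whether it can be replaced by $c$ times the least common multiple of the local indices.

We do not settle question \ref{Q2}, but we determine exactly what it amounts to. For a prime number $p$, let $t_p(A/k)$ be the minimum of $\ord_p\#A(\F_w)$ over the primes $w\nmid p$ of good reduction. This is the quantity which Katz \cite{Ka} compared with rational torsion. One has $\#A(k)[p^\infty]\le p^{t_p(A/k)}$.

\begin{Theorem}[uniformity]\label{uniform}
Let $\mathcal A(g,d)$ be the collection of abelian varieties of dimension at most $g$ over number fields of degree at most $d$. For each prime number $p$ the following are equivalent.
\begin{enumerate}
\item For all $g$, $d$ and every power $n$ of $p$ there is an $N\ge1$ such that every finite local problem of level $n$ for a member of $\mathcal A(g,d)$ has a solution of period dividing $N$.
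\item For all $g$ and $d$, the function $t_p$ is bounded on $\mathcal A(g,d)$.
\end{enumerate}
\end{Theorem}

In particular, a constant $c$ in theorem \ref{main} depending only on $g$ and $[k:\Q]$ would give the uniform boundedness of $p$-primary torsion on abelian varieties for all $p$. That conjecture is open in every dimension $g\ge2$; see \cite{CT,GG} for partial and conditional results.

\subsection{Organization}
Section \ref{Prelim} collects the results we quote. In section \ref{Approx} we prove an approximation theorem for finite Galois modules in which the new ramification is prescribed. Section \ref{LG} verifies its hypothesis for the torsion of an abelian variety. Theorems \ref{main}, \ref{genusone} and \ref{sharp} are deduced in section \ref{Appl}. Theorem \ref{uniform} is proved in section \ref{Unif}, which depends only on section \ref{Prelim}.

\section{Preliminaries}\label{Prelim}

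The duality theorems below can be found in \cite[Chapter I]{Mi}. Let $M$ be a finite $G_k$-module killed by $N$, and let $M^\vee=\Hom(M,\mu_N)$. The cup product, followed by the local invariant, is a perfect pairing
\[ (\,,\,)_v:\HH^1(k_v,M)\times\HH^1(k_v,M^\vee)\to\Q/\Z\,.\]
Suppose $v\nmid N$ is finite and $M$ is unramified at $v$, and let $I$ be the inertia group. Then the unramified subgroups $\HH^1_{nr}$ annihilate one another exactly. More precisely, if $\beta$ is the unramified class sending Frobenius to $t\in M$, then
\begin{equation}\label{tame}
(\beta,\xi)_v=\pm\,\bigl(\tau\mapsto\xi(\tau)(t)\bigr)\ \in\ \Hom(I,\mu_N)=\tfrac1N\Z/\Z\,.
\end{equation}

Call a finite set of primes $\Sigma$ {\em large} if it contains the archimedean primes, those dividing $N$ and those where $M$ is ramified.

\begin{Lemma}[Poitou-Tate]\label{PT}
Let $\Sigma$ be large and let $(\eta_v)\in\bigoplus_v\HH^1(k_v,M)$. Suppose that $\sum_v(\eta_v,\xi)_v=0$ for all $\xi\in\HH^1(k,M^\vee)$ unramified outside $\Sigma$. Then there is an $\eta\in\HH^1(k,M)$ such that $\res_v(\eta)-\eta_v$ is zero for $v\in\Sigma$ and unramified for $v\notin\Sigma$.
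\end{Lemma}

\begin{Proof}
The restricted products of the local cohomology groups of $M$ and $M^\vee$ are Pontryagin dual, and by the Poitou-Tate sequence the images of the global groups are exact annihilators. The sum of the image of $\HH^1(k,M)$ and $\prod_{v\notin\Sigma}\HH^1_{nr}(k_v,M)$ is open, hence closed. Its annihilator consists of the global classes unramified outside $\Sigma$. So it contains $(\eta_v)$.
\end{Proof}

We also use the following companion statement.

\begin{Theorem}[{\cite[Theorem 4.1]{Cr}}]\label{criterion}
Let $S$ be a finite set of primes. An element of $\prod_{v\in S}\HH^1(k_v,M)$ comes from $\HH^1(k,M)$ if and only if it is orthogonal to every class in $\HH^1(k,M^\vee)$ which is locally trivial outside $S$.
\end{Theorem}

Now let $A/k$ be an abelian variety with dual $A^\vee$. We write $e_n:A[n]\times A^\vee[n]\to\mu_n$ for the Weil pairing and $\delta_n$ for the Kummer maps. When $M=A[N]$, large sets are required to contain the primes of bad reduction as well. At a prime $v\nmid n$ of good reduction the image of $\delta_n$ is the unramified subgroup. For $n\mid N$ let $i:A[n]\to A[N]$ be the inclusion. Its transpose under the Weil pairings is $N/n:A^\vee[N]\to A^\vee[n]$, so
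\begin{equation}\label{level}
(i_*\eta,\xi)_v=(\eta,(N/n)_*\xi)_v\,.
\end{equation}

For $P\in A^\vee(k_v)$ and $\alpha\in\HH^1(k_v,A)[n]$ put $\langle P,\alpha\rangle_v=(\eta,\delta_nP)_v$, where $\eta\in\HH^1(k_v,A[n])$ lifts $\alpha$. By Tate's local duality this is independent of $\eta$ and $n$, and it identifies $\HH^1(k_v,A)[n]$ with the character group of $A^\vee(k_v)/nA^\vee(k_v)$. An element of $\Br(k)$ is determined by its local invariants, and these sum to zero. In particular
\begin{equation}\label{reciprocity}
\sum_v\langle P,\alpha\rangle_v=0\qquad\text{for }P\in A^\vee(k),\ \alpha\in\HH^1(k,A)\,.
\end{equation}
The period of a torsor divides its index, and the two have the same prime factors \cite{LT}.

Finally, we need two theorems on the Galois action on torsion points.

\begin{Theorem}[Serre \cite{Se2}, see {\cite[Th\'eor\`eme 3]{Wi}}]\label{Serre}
There is an $s=s(A,k)\ge1$ such that, for every $u\in\widehat\Z^\times$, some element of $G_k$ acts on the torsion of $A$ as multiplication by $u^s$.
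\end{Theorem}

\begin{Theorem}[Faltings \cite{Fa}, {\cite[Chapter VI]{FW}}]\label{Faltings}
For every $p$ the $G_k$-module $V_pA$ is semisimple, and the $\Z_p$-algebra generated by $G_k$ in $\End(T_pA)$ has finite index in the commutant of $\End_k(A)$. The index is $1$ for almost all $p$.
\end{Theorem}

\section{Approximation with prescribed ramification}\label{Approx}

Let $M$ be a finite $G_k$-module killed by $N$, and let $K=k(M,\mu_N)$. A class $\xi\in\HH^1(k,M^\vee)$ restricts to a homomorphism $G_K\to M^\vee$ satisfying $\xi(\sigma\tau\sigma^{-1})=\sigma\xi(\tau)$ for $\sigma\in G_k$. So $\xi(G_K)$ is a $G_k$-submodule of $M^\vee$.

It is a standard device to cancel a reciprocity obstruction by ramifying at primes chosen with Chebotar\"ev's theorem. To keep track of their number we fix the ramification first. The obstructions which can then be cancelled form a group, and this group can be found by duality.

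\begin{Proposition}\label{core}
Let $t_1,\dots,t_r\in M$, let $\Sigma$ be large, and let $\eta_v\in\HH^1(k_v,M)$ be given for $v\in\Sigma$. Suppose that $\sum_{v\in\Sigma}(\eta_v,\xi)_v=0$ for every $\xi\in\HH^1(k,M^\vee)$ such that $\xi(G_K)$ is orthogonal to $t_1,\dots,t_r$. Then, outside any given set of density zero, there are distinct primes $w_1,\dots,w_r\notin\Sigma$, and there is a class $\eta\in\HH^1(k,M)$, such that
\begin{enumerate}
\item $\res_v(\eta)=\eta_v$ for $v\in\Sigma$,
\item $\eta$ is unramified outside $\Sigma\cup\{w_1,\dots,w_r\}$, and
\item $\eta$ maps some inertia group above $w_j$ onto the subgroup generated by $t_j$.
\end{enumerate}
\end{Proposition}

\begin{Proof}
Let $H\subset\HH^1(k,M^\vee)$ be the finite group of classes unramified outside $\Sigma$, and fix an isomorphism $\iota:\mu_N\to\frac1N\Z/\Z$. Consider the homomorphism
\[ G_K^{\,r}\to\Hom(H,\Q/\Z)\,,\qquad(\tau_j)\mapsto\Bigl(\xi\mapsto\sum_j\iota\bigl(\xi(\tau_j)(t_j)\bigr)\Bigr)\,.\]
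The annihilator of its image consists of the $\xi\in H$ for which $\xi(G_K)$ is orthogonal to all the $t_j$. The character $\sum_{v\in\Sigma}(\eta_v,-)_v$ vanishes on this annihilator, so it belongs to the image. Thus there are $\tau_j\in G_K$ with
\begin{equation}\label{taus}
\sum_{v\in\Sigma}(\eta_v,\xi)_v=\sum_j\iota\bigl(\xi(\tau_j)(t_j)\bigr)\qquad\text{for all }\xi\in H\,.
\end{equation}

The restrictions to $G_K$ of the elements of $H$ cut out a finite extension $L/K$ which is Galois over $k$. By Chebotar\"ev's theorem we can choose distinct primes $w_j$, outside $\Sigma$ and the given set, and a decomposition group above each $w_j$ whose Frobenius agrees with $\tau_j$ on $L$. These decomposition groups act trivially on $M$ and $\mu_N$.

By local duality there is a character $\chi_j\in\HH^1(k_{w_j},\Z/N\Z)$ with $(\chi_j,u)_{w_j}=-\iota(u(\Frob))$ for all $u\in\HH^1_{nr}(k_{w_j},\mu_N)$. It has order $N$ modulo unramified characters, so it is surjective on inertia. Put $\eta_{w_j}=\chi_j\cdot t_j\in\HH^1(k_{w_j},M)$. For $\xi\in H$ we get $(\eta_{w_j},\xi)_{w_j}=-\iota(\xi(\tau_j)(t_j))$. Put $\eta_v=0$ at all remaining primes. By (\ref{taus}) the family $(\eta_v)$ is orthogonal to $H$, and lemma \ref{PT} gives the required class.
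\end{Proof}

\section{Local-global principles}\label{LG}

We now take $M=A[N]$, so that $K$ is the field $K_N=k(A[N],A^\vee[N])$. To use proposition \ref{core} we must understand the classes $\xi$ in its hypothesis. We show that, for suitable $t_j$, they are accounted for by rational torsion points once the level is lowered by a bounded factor.

\subsection{Generators for the Tate module}
Fix an embedding $\bar k\subset\C$ and write $\HH_1(A)$ for $\HH_1(A(\C),\Z)$. An element $\gamma\in\HH_1(A)$ gives a point $\gamma/N\in A[N]$ for every $N$. Call $\gamma_1,\dots,\gamma_r\in\HH_1(A)$ a {\em faithful family} if no nonzero element of $\End_k(A)$ kills all of them.

\begin{Lemma}\label{generate}
For every faithful family there is an integer $\kappa\ge1$ with the following property. For any $N$, every $G_k$-submodule of $A^\vee[N]$ which is orthogonal to $\gamma_1/N,\dots,\gamma_r/N$ is killed by $\kappa$.
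\end{Lemma}

\begin{Proof}
Let $R$ be the commutant of $\End_k(A)$ in $\End(\HH_1(A))$. The algebra $R\otimes\Q$ is semisimple with commutant $\End_k(A)\otimes\Q$. Hence a proper $R\otimes\Q$-submodule of $\HH_1(A)\otimes\Q$ is killed by a nonzero endomorphism of $A$. It follows that $\sum R\gamma_j$ has finite index in $\HH_1(A)$. By theorem \ref{Faltings}, the $\Z_p[G_k]$-module generated by the $\gamma_j$ has finite index in $T_pA$ for all $p$, and index $1$ for almost all $p$. Let $\kappa$ be the product of these indices.

If $Y\subset A^\vee[N]$ is as in the statement, its orthogonal complement is a $G_k$-submodule containing the $\gamma_j/N$. The complement therefore contains $\kappa A[N]$, and $\kappa Y=0$.
\end{Proof}

\begin{Lemma}\label{decompose}
Let $m\ge1$, $t\in A[m]$ and $\nu=\nu(A)$. There are abelian subvarieties $A_1,\dots,A_\nu$ of $A$, defined over $k$, and classes $\gamma_j\in\HH_1(A_j)$, such that $\prod A_j\to A$ is an isogeny, the $\gamma_j$ form a faithful family, and $\gamma_1/m=t$.
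\end{Lemma}

\begin{Proof}
Use an isogeny to identify $\HH_1(A)\otimes\Q$ with $\bigoplus_iW_i^{r_i}$, where $W_i=\HH_1(B_i)\otimes\Q$. Consider the vectors whose $r_i$ coordinates in $W_i$ span a $D_i$-subspace of dimension $\min(r_i,h_i)$, for every $i$. They form a nonempty Zariski open subset of this $\Q$-vector space, so they meet every coset of $m\HH_1(A)$ in $\HH_1(A)$. Choose such a vector $\gamma_1\in\HH_1(A)$ with $\gamma_1/m=t$.

After changing the identification by an element of $\prod\GL_{r_i}(D_i)$, we may assume that for each $i$ the first $\min(r_i,h_i)$ coordinates of $\gamma_1$ are linearly independent over $D_i$ and the others are zero. Let $A_1\subset A$ correspond to these first coordinates. Since $\HH_1(A_1)$ is saturated in $\HH_1(A)$, it contains $\gamma_1$. Divide the remaining simple factors into $\nu-1$ groups, each containing at most $h_i$ copies of $B_i$, and let $A_2,\dots,A_\nu$ be the corresponding subvarieties. For $j\ge2$ choose $\gamma_j\in\HH_1(A_j)$ whose coordinates in each $W_i$ are independent over $D_i$. For every $j$, a $k$-homomorphism $A_j\to B_i$ which kills $\gamma_j$ is then zero. So the family is faithful.
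\end{Proof}

\subsection{Classes with small image}
The first half of the next proof is the argument of Sah's lemma, which is used in a similar way in \cite{DZ} and \cite[Theorem 5.1]{Cr}. The further conclusion that $P\in\xi(G_{K_N})$ will save us from spending an extra prime on rational torsion.

\begin{Lemma}\label{homothety}
There is an integer $m=m(A,k)\ge1$ with the following property. Let $\kappa,n\ge1$, let $N$ be a multiple of $\kappa m^2n$, and let $\xi\in\HH^1(k,A^\vee[N])$ be such that $\kappa$ kills $\xi(G_{K_N})$. Then $(N/n)_*\xi=\delta_n(P)$ for some $P\in A^\vee(k)[m]\cap\xi(G_{K_N})$.
\end{Lemma}

\begin{Proof}
With $s$ as in theorem \ref{Serre}, define $a=(a_p)\in\widehat\Z^\times$ as follows. For $p\le s+1$ put $a_p=(1+p^2)^s$. For $p>s+1$ let $a_p\in\Z_p^\times$ be an $s$-th power which is not congruent to $1$ modulo $p$. Then $a-1=mu$, where $u\in\widehat\Z^\times$ and $m$ is a positive integer divisible by $4$. Let $a'$ agree with $a$ at the primes dividing $m$ and be $1$ elsewhere. Then $a'-1=mu'$, where $u'\in\widehat\Z$ is a unit at the primes dividing $m$. Choose $\sigma,\sigma'\in G_k$ acting as $a,a'$ on the torsion of $A$. They act in the same way on the torsion of the isogenous variety $A^\vee$.

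Represent $\xi$ by a cocycle. The cocycle $\kappa\xi$ factors through $\Gal(K_N/k)$, in which $\sigma$ is central. Put $x=u^{-1}\xi(\sigma)$. Expanding $\kappa\xi(\sigma\tau)=\kappa\xi(\tau\sigma)$ gives
\begin{equation}\label{sah}
\kappa m\,\xi(\tau)=\kappa(\tau-1)x\qquad\text{for all }\tau\in G_k\,.
\end{equation}
Let $P=(N/m)x\in A^\vee[m]$. Multiplying (\ref{sah}) by $N/(\kappa mn)$ we find
\[ \frac Nn\,\xi(\tau)=(\tau-1)\frac{N}{mn}\,x\,.\]
The left side is killed by $n$. So $P$ is rational and $(N/n)_*\xi=\delta_n(P)$.

Now put $j=N/m$. Taking $\tau=\sigma'$ in (\ref{sah}) and multiplying by $N/(\kappa m^2)$ gives $j\,\xi(\sigma')=u'P$. Since $a'$ is congruent to $1$ modulo $4$ and modulo every prime, we have $1+a'+\dots+a'^{\,j-1}=ju''$ with $u''\in\widehat\Z^\times$. Hence $a'^{\,j}-1=Nu'u''$, so $\sigma'^{\,j}\in G_{K_N}$, and
\[ \xi(\sigma'^{\,j})=ju''\xi(\sigma')=u'u''P\,.\]
As $P$ is killed by $m$, it is a multiple of $u'u''P$. Thus $P\in\xi(G_{K_N})$.
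\end{Proof}

For the rest of this section and the next, $m$ is the integer of lemma \ref{homothety}. Say that $t\in A[m]$ is {\em adapted} to $(\alpha_v)\in\bigoplus_v\HH^1(k_v,A)$ if
\[ \sum_v\langle P,\alpha_v\rangle_v=0\qquad\text{for all }P\in A^\vee(k)[m]\text{ with }e_m(t,P)=1\,.\]
An adapted point always exists, because the character $\sum_v\langle-,\alpha_v\rangle_v$ of $A^\vee(k)[m]$ extends to $A^\vee[m]$ and $e_m$ is perfect.

\begin{Proposition}\label{coverings}
Let $(\eta'_v)\in\bigoplus_v\HH^1(k_v,A[n])$ have image $(\alpha_v)$ in $\bigoplus_v\HH^1(k_v,A)$. Let $\gamma_1,\dots,\gamma_r$ be a faithful family with $\gamma_1/m$ adapted to $(\alpha_v)$. Let $\kappa$ be as in lemma \ref{generate}, and let $N$ be a multiple of $\kappa m^2n$. Then the hypothesis of proposition \ref{core} holds for
\[ M=A[N]\,,\qquad t_j=\gamma_j/N\,,\qquad\eta_v=i_*\eta'_v\]
and any large $\Sigma$ containing the primes where $\eta'_v\ne0$.
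\end{Proposition}

\begin{Proof}
Suppose $\xi(G_{K_N})$ is orthogonal to the $t_j$. It is killed by $\kappa$, so lemma \ref{homothety} gives $P\in A^\vee(k)[m]\cap\xi(G_{K_N})$ with $(N/n)_*\xi=\delta_n(P)$. We have $e_m(\gamma_1/m,P)=e_N(\gamma_1/N,P)=1$. By (\ref{level}) and the choice of $\gamma_1$,
\[ \sum_{v\in\Sigma}(\eta_v,\xi)_v=\sum_v(\eta'_v,\delta_nP)_v=\sum_v\langle P,\alpha_v\rangle_v=0\,.\]
\end{Proof}

\section{Application to torsors}\label{Appl}

\subsection{The obstruction to small index}
Let $B$ be an abelian variety over a field $F$ of characteristic zero, with a polarization $\lambda:B\to B^\vee$ defined over $F$. For $x\in\HH^1(F,B[n])$ put
\[ Q_n(x)=x\cup\lambda_*x\in\Br(F)\,.\]
The form $x\cup\lambda_*y$ is symmetric, since $e_n(-,\lambda-)$ is alternating. For $n\mid N$ one has $Q_N(i_*x)=(N/n)Q_n(x)$.

The use of theta groups to study the index is due to O'Neil \cite{ON} and, in higher dimension, to Clark \cite{Cl1}. The link with the cup product goes back to Zarhin \cite{Za}. The next two lemmas are versions of their results, and of the local argument of Lichtenbaum \cite{Li} and Clark, for arbitrary $n$ and $\lambda$. Let $\mathcal P$ be the Poincar\'e bundle on $B\times B^\vee$, and let $d_\lambda>0$ be the top self-intersection number of the ample bundle $\mathcal L=(1,\lambda)^*\mathcal P$.

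\begin{Lemma}\label{bundle}
If $x\in\HH^1(F,B[N])$ and $Q_N(x)=0$, then the image of $x$ in $\HH^1(F,B)$ has index dividing $d_\lambda N^{\dim B}$.
\end{Lemma}

\begin{Proof}
The theta group $\mathcal G$ of $\mathcal P^N$ is a central extension of $B[N]\times B^\vee[N]$ by $\G_m$. The isomorphisms $(N\times1)^*\mathcal P\simeq\mathcal P^N\simeq(1\times N)^*\mathcal P$ give Galois equivariant homomorphic sections $\theta$ and $\theta'$ over $B[N]$ and $B^\vee[N]$. Their commutator is $e_N^{\pm1}$ \cite[\S23]{Mu}. Represent $x$ by a cocycle and put $y=\lambda x$. The coboundary of the cochain $\sigma\mapsto\theta(x_\sigma)\theta'(y_\sigma)$ is $(\sigma,\tau)\mapsto e_N(\sigma x_\tau,y_\sigma)^{\pm1}$, which represents $\pm Q_N(x)=0$. So $(x,y)$ lifts to a cocycle with values in $\mathcal G$.

Let $X$ and $Y$ be the torsors defined by $x$ and $y$. Twisting by the lifted cocycle gives a line bundle on $X\times Y$ which is a form of $\mathcal P^N$. The graph of $\lambda$ twists to a morphism $X\to X\times Y$, so $X$ carries a form of $\mathcal L^N$. Its top self-intersection is represented by a zero-cycle over $F$ of degree $d_\lambda N^{\dim B}$.
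\end{Proof}

\begin{Lemma}\label{local}
Suppose $F=k_v$. Let $\ell\ge1$ and let $b$ be a multiple of $2\ell\deg\lambda$. For every $x\in\HH^1(F,B[n])$ there is a $P\in B(F)$ such that $Q_{bn}(i_*x+\ell\,\delta_{bn}P)=0$.
\end{Lemma}

\begin{Proof}
We view $\Br(F)$ as a subgroup of $\Q/\Z$. Let $\beta$ be the image of $x$ in $\HH^1(F,B)$, and let $q$ be its order. Lifting $\beta$ to $\HH^1(F,B[q])$, we can write $x=x_0+\delta_n(P_0)$ with $qx_0=0$. As $Q_n(\delta_nP_0)=0$, it follows that $Q_n(x)\in\frac1q\Z/\Z$. For any $P\in B(F)$,
\[ Q_{bn}(i_*x+\ell\,\delta_{bn}P)=b\,Q_n(x)+\langle2\ell\lambda(P),\beta\rangle_v\,.\]
By local duality $\langle-,\beta\rangle_v$ maps $B^\vee(F)$ onto $\frac1q\Z/\Z$. Since $2\ell\lambda(B(F))$ contains $bB^\vee(F)$, the last term takes every value in $b\cdot(\frac1q\Z/\Z)$, including $-b\,Q_n(x)$.
\end{Proof}

\subsection{Small solutions}
The passage from few auxiliary primes to small index uses the fact that a Brauer class cannot be nontrivial at exactly one prime. Olson \cite{Ol} used this to extend Cassels' theorem \cite{Ca}, that the period equals the index for everywhere locally soluble genus one curves, to curves which are insoluble at a single prime.

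\vspace{3mm}
\begin{Proof}[Proof of Theorem \ref{main}]
For each of the finitely many $t\in A[m]$ we fix the following data once and for all:
\begin{itemize}
\item $A_j$ and $\gamma_j$ as in lemma \ref{decompose}, and $\kappa$ as in lemma \ref{generate};
\item an isogeny $f=(f_j):A\to\prod A_j$ and an integer $\ell\ge1$ such that $f_j$ is multiplication by $\ell$ on $A_j$ and is zero on $A_{j'}$ for $j'\ne j$;
\item polarizations $\lambda_j$ of the $A_j$ over $k$, and $b=2\ell\prod\deg\lambda_j$.
\end{itemize}
On $A_j$ the map $Q$ is formed using $\lambda_j$. Let $c$ be the least common multiple, over all $t$, of the integers
\[ (\kappa m^2b)^g\cdot\deg f\cdot\prod_jd_{\lambda_j}\,.\]

Given a local problem of level $n$, put $\alpha_v=0$ for $v\notin S$. Choose $t$ adapted to $(\alpha_v)$, take the data attached to $t$, and let $N=\kappa m^2bn$.

We first choose lifts $\eta'_v\in\HH^1(k_v,A[bn])$ of the $\alpha_v$ such that
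\begin{equation}\label{isotropic}
Q_{bn}(f_{j*}\eta'_v)=0\qquad\text{for all }j\,.
\end{equation}
If $\alpha_v=0$ take $\eta'_v=0$. Otherwise start from any lift $x\in\HH^1(k_v,A[n])$ and put $\eta'_v=i_*x+\delta_{bn}(P_1+\dots+P_\nu)$ with $P_j\in A_j(k_v)$. Then $f_{j*}\eta'_v=i_*f_{j*}x+\ell\,\delta_{bn}P_j$, so by lemma \ref{local} the $P_j$ can be chosen, independently of one another, to give (\ref{isotropic}).

By proposition \ref{coverings}, with $bn$ in place of $n$, we may apply proposition \ref{core}. We obtain a large set $\Sigma$, primes $w_1,\dots,w_\nu\notin S\cup\Sigma$ and a class $\eta\in\HH^1(k,A[N])$. Let $\alpha$ be its image in $\HH^1(k,A)$. For $v\in\Sigma$ we have $\res_v(\alpha)=\alpha_v$. Outside $\Sigma\cup\{w_1,\dots,w_\nu\}$ the class $\eta$ is unramified, so there $\res_v(\alpha)=0=\alpha_v$. Hence $\alpha$ is a solution satisfying (1) and (3).

To bound the index, consider $x_j=f_{j*}\eta\in\HH^1(k,A_j[N])$. For $j'\ne j$ the class $\eta$ maps an inertia group above $w_{j'}$ into $A_{j'}$, which is killed by $f_j$. So $x_j$ is unramified outside $\Sigma\cup\{w_j\}$, and $Q_N(x_j)$ is locally trivial outside this set. It is locally trivial on $\Sigma$ by (\ref{isotropic}). Therefore $Q_N(x_j)=0$. By lemma \ref{bundle}, the torsor $X_j$ defined by $x_j$ has a zero-cycle of degree $d_{\lambda_j}N^{\dim A_j}$. The torsor defined by $\alpha$ is a finite \'etale cover of $\prod X_j$ of degree $\deg f$. Pulling back the product of these zero-cycles, we see that the index of $\alpha$ divides $N^g\deg f\prod d_{\lambda_j}$. This proves (2).

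Finally suppose that $n$ is prime to $c$, and replace $\alpha$ by the sum of its $p$-primary components for $p\mid n$. This is a multiple of $\alpha$ and is again a solution, so it satisfies (1)--(3). Its period and index are prime to $c$.
\end{Proof}

\begin{Remark}
Finding a class with prescribed localizations and trivial obstruction can be viewed as a Grunwald problem for a finite Heisenberg group scheme. Demeio \cite{De} has shown that for all finite solvable group schemes such problems are governed by the Brauer-Manin obstruction. The argument above is independent of that theorem, which does not bound the number of auxiliary primes.
\end{Remark}

\subsection{Genus one curves}
For an elliptic curve $E$ over $F$, a class in $\HH^1(F,E[n])$ corresponds to a torsor under $E$ with a Galois invariant divisor class of degree $n$. Let $\Delta_n:\HH^1(F,E[n])\to\Br(F)$ be the obstruction to representing this class by a rational divisor \cite{ON}. If $\Delta_n(x)=0$, the torsor has index dividing $n$. In that case $\Delta_N(i_*x)=0$ for $n\mid N$, since $i_*$ multiplies the divisor class by $N/n$. The map $\Delta_n$ vanishes on the image of $\delta_n$, and by \cite{Za,ON}
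\begin{equation}\label{quadratic}
\Delta_n(x+y)=\Delta_n(x)+\Delta_n(y)\pm x\cup y\,.
\end{equation}
Over $k_v$ the period equals the index (by \cite{Li}, the archimedean case being clear). So every element of $\HH^1(k_v,E)[n]$ has a lift on which $\Delta_n$ vanishes.

\vspace{3mm}
\begin{Proof}[Proof of Theorem \ref{genusone}]
(1) For each $t\in E[m]$ fix a primitive $\gamma\in\HH_1(E)$ such that $t$ is a multiple of $\gamma/m$. This single element is a faithful family, and $\gamma/m$ is adapted whenever $t$ is. Let $c$ be a common multiple of the resulting integers $\kappa m^2$, and put $N=cn$.

Given a local problem, extended by zero outside $S$, choose lifts $\eta'_v\in\HH^1(k_v,E[n])$ with $\Delta_n(\eta'_v)=0$, taking $\eta'_v=0$ when $\alpha_v=0$. Propositions \ref{coverings} and \ref{core} give a prime $w\notin S$ and a class $\eta\in\HH^1(k,E[N])$, whose image $\alpha$ is a solution with no auxiliary prime other than $w$. The class $\Delta_N(\eta)$ is locally trivial away from $w$, so it is zero and the index of $\alpha$ divides $N$. On the other hand $\eta$ maps an inertia group above $w$ onto a cyclic group of order $N$. Thus $\res_w(\alpha)$ has order $N$, and $N$ divides the period.

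(2) The hypothesis holds for prime $n$ \cite[Theorem 5.1(1)]{Cr}, and hence for squarefree $n$. We may assume that $S$ is large, by prescribing $\alpha_v=0$ at some further primes. Choose lifts $\eta_v$ of the $\alpha_v$ with $\Delta_n(\eta_v)=0$. By theorem \ref{criterion} they come from some $\eta\in\HH^1(k,E[n])$. Choose $\eta$ so that $\Delta_n(\eta)$ is nontrivial at as few primes as possible. We claim that $\Delta_n(\eta)=0$.

If not, it is nontrivial at two distinct primes $u_1,u_2\notin S$. Fix decomposition groups above them, with inertia groups $I_j$, and let $y_j$ generate the cyclic group $\eta(I_j)$. There is a $t\in E[n]$ such that $e_n(t,y_j)$ has the same order as $y_j$ for both $j$. Indeed, each primary component of $t$ has only to avoid at most two proper subgroups. Let $\beta_j$ be the unramified class at $u_j$ sending Frobenius to $t$. By (\ref{tame}), $(\beta_j,\eta)_{u_j}$ generates the group of all values $(\beta,\eta)_{u_j}$ with $\beta$ unramified. The torsor defined by $\res_{u_j}(\eta)$ has a lift with trivial obstruction, and this lift differs from $\res_{u_j}(\eta)$ by an unramified class. So by (\ref{quadratic}) there are integers $a_j$ with $\Delta_n(\res_{u_j}(\eta)+a_j\beta_j)=0$.

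Let $\Sigma$ consist of $S$ and the primes where $\eta$ is ramified; it contains $u_1$ and $u_2$. Apply proposition \ref{core} with $r=1$ and $t_1=t$, prescribing $a_j\beta_j$ at $u_j$ and $0$ at the other primes of $\Sigma$. Its hypothesis follows from (\ref{tame}), because $I_j\subset G_{K_n}$. Let $\eta'$ be the resulting class. Then $\eta+\eta'$ agrees with $\eta$ on $\Sigma\setminus\{u_1,u_2\}$. Its obstruction is trivial at $u_1$ and $u_2$, and at all primes outside $\Sigma$ with at most one exception. This contradicts the choice of $\eta$.
\end{Proof}

\subsection{Sharpness}
The first example uses Gerritzen's description of torsors under uniformized abelian varieties \cite{Ge}, in the manner of \cite[Section 3]{Cl1}.

\vspace{3mm}
\begin{Proof}[Proof of Theorem \ref{sharp}]
(1) Take $k$ with a prime $v\mid p$ such that $[k_v:\Q_p]\ge g$, and an elliptic curve $E/k$ with split multiplicative reduction at $v$. For finite extensions $F/k_v$, Tate's uniformization and Hilbert's theorem 90 give injections
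\[ \HH^1(F,E)\to\HH^2(F,\Z)=\Hom(G_F,\Q/\Z)\]
which are compatible with restriction. By duality $\HH^1(k_v,E)$ contains $(\Q_p/\Z_p)^g$. For any power $n$ of $p$, choose $\beta_1,\dots,\beta_g$ generating a subgroup isomorphic to $(\Z/n\Z)^g$. The corresponding characters cut out an extension of $k_v$ of degree $n^g$, which lies in every splitting field of $\alpha_v=(\beta_j)\in\HH^1(k_v,E^g)[n]$. So every global class restricting to $\alpha_v$ has index divisible by $n^g$.

(2) The isogenous variety $A^\vee$ also has a rational point $P$ generating a dense subgroup. Let $R=\End_k(A^\vee)$. The map $R\to A^\vee(k)$, $f\mapsto f(P)$, is injective. Let $\Tr$ be the trace on $\HH_1(A^\vee)$; the form $\Tr(f'f)$ is nondegenerate on $R$. Choose an odd prime $p$ so large that this form is nondegenerate modulo $p$ and both of the maps
\[ R/pR\to A^\vee(k)/pA^\vee(k)\to\prod_vA^\vee(k_v)/pA^\vee(k_v)\]
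are injective. This is possible by the Mordell-Weil theorem for the first map, and by \cite[Theorem 5.1(3)]{Cr} for the second. The composition remains injective when the product is taken over a suitable finite set $S$, which we take to be large for $A[p]$. By local duality there are $\alpha_v\in\HH^1(k_v,A)[p]$ with
\[ \sum_{v\in S}\langle f(P),\alpha_v\rangle_v=\Tr(f)/p\qquad\text{for all }f\in R\,.\]

Let $\alpha$ be a solution and $T$ its set of auxiliary primes. The $p$-primary component of $\alpha$ is also a solution, so we may assume that $\alpha$ has $p$-power order. Let $J\subset R$ be the left ideal of all $f$ such that the reduction of $f(P)$ has order prime to $p$ at every $w\in T$. For $f\in J$ and $w\in T$, the point $f(P)$ is divisible by all powers of $p$ in $A^\vee(k_w)$. Hence (\ref{reciprocity}) gives $p\mid\Tr(f)$. Since $J$ is a left ideal, we conclude that $J\subset pR$.

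Let $C\subset A^\vee$ be the abelian subvariety isogenous to $B_i^{r_i}$. The endomorphisms with image in $C$ form a saturated subgroup $R_i\subset R$ of rank $r_i^2[D_i:\Q]$. The group $R_i/(R_i\cap J)$ surjects onto $R_i/pR_i$. It is also a subquotient of $\prod_{w\in T}C(\F_w)$, which can be generated by $2r_i\dim B_i\cdot\#T$ elements. Therefore $\#T\ge r_i/h_i$ for every $i$.
\end{Proof}

\begin{Remark}
For example, let $E$ have complex multiplication defined over $k$, with $E(k)$ of rank at least $2g$. Then $\nu(E^g)=g$, and some local problems for $E^g$ require $g$ auxiliary primes.
\end{Remark}

\section{Uniformity}\label{Unif}

Fix a prime number $p$. By Chebotar\"ev's theorem,
\[ t_p(A/k)=\min_{\sigma\in G_k}\ord_p\det(1-\sigma\mid V_pA)\,.\]
This number is invariant under isogeny, and it does not decrease when $k$ is enlarged.

\subsection{From torsion to periods}
Let $T=\Z_p^r$ and $V=\Q_p^r$. An invertible affine transformation of $T$ will be called {\em regular} if $1$ is not an eigenvalue of its linear part. It then has a unique fixed point in $V$. The passage to the Lie algebra in the next lemma is in the spirit of \cite{Se1}.

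\begin{Lemma}\label{fixed}
Let $\Gamma$ be a closed subgroup of $T\rtimes\GL(T)$. Suppose that each element of $\Gamma$ has a fixed point in $T$, and that each open subgroup of $\Gamma$ contains a regular element. Then $\Gamma$ has a fixed point in $T$.
\end{Lemma}

\begin{Proof}
We view affine maps of $V$ as linear maps of $V\oplus\Q_p$. The Lie algebra $\mathfrak g$ of the $p$-adic Lie group $\Gamma$ is a space of affine vector fields on $V$. Each $X\in\mathfrak g$ with invertible linear part has a unique zero; let $Z\subset V$ be the set of these zeros. It is nonempty, as one sees by taking the logarithm of a regular element close to the identity. For such an $X$ and large $j$, $\exp(p^jX)$ is a regular element of $\Gamma$ which fixes the zero of $X$. Hence $Z\subset T$.

The Zariski closure $\mathbf G$ of $\Gamma$ normalizes $\mathfrak g$, so $\mathbf G(\Q_p)$ preserves $Z$. Let $\mathbf U$ be its unipotent radical. For $u\in\mathbf U(\Q_p)$ and $z\in Z$, the map $y\mapsto u^yz$ from $\Q_p$ to $V$ is polynomial and bounded, hence constant. So $\mathbf U$ fixes $z$, and $(V\oplus\Q_p)^{\mathbf U}$ surjects onto the trivial representation $\Q_p$. As $\mathbf G/\mathbf U$ is reductive, this surjection splits. Thus $\Gamma$ fixes a point of $V$. That point is the only fixed point of a regular element, so it lies in $T$.
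\end{Proof}

\begin{Proof}[Proof that (2) implies (1) in Theorem \ref{uniform}]
Suppose (1) fails for some $g$, $d$ and $n=p^a$. For every $l\ge a$ there are $A_l/k_l$ in $\mathcal A(g,d)$ and a finite local problem of level $p^a$ with no solution killed by $p^l$. Lift the local classes to the cohomology of $A_l[p^a]$ and push them forward to that of $A_l[p^l]$. By theorem \ref{criterion} and (\ref{level}), there is a class $\xi_l\in\HH^1(k_l,A_l^\vee[p^l])$ which is locally trivial almost everywhere and has nonzero image in $\HH^1(k_l,A_l^\vee[p^a])$.

Passing to a subsequence, we may identify all the $T_pA_l^\vee$ with one lattice $T$. Represent $\xi_l$ by a cocycle with values in $T/p^lT$. Let $\Gamma_l$ be the group of affine maps $x\mapsto\sigma x+y$ of $T$, where $\sigma\in G_{k_l}$ and $y\equiv\xi_l(\sigma)\bmod p^l$. It has the following properties.
\begin{itemize}
\item[(a)] Each element of $\Gamma_l$ has a fixed point in $T/p^lT$.
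\item[(b)] $\Gamma_l$ has no fixed point in $T/p^aT$.
\item[(c)] For $j\le l$, some element of $\Gamma_l$ is trivial modulo $p^j$ and has linear part $\sigma$ with $\ord_p\det(1-\sigma)\le b_j$, where $b_j$ is independent of $l$.
\end{itemize}
The first follows from Chebotar\"ev's theorem, and the second says that $\xi_l$ is not a coboundary modulo $p^a$. For the third, apply (2) to $A_l^\vee$ over the field cut out by the affine action of $G_{k_l}$ on $T/p^jT$. The degree of this field is bounded independently of $l$.

By a diagonal argument we may assume that, for each $j$, the reduction of $\Gamma_l$ modulo $p^j$ is independent of $l$ for large $l$. Let $\Gamma$ be the inverse limit of these finite groups. By (a) and compactness, each of its elements has a fixed point in $T$. By (c), read modulo $p^{j+b_j+1}$, each of its open subgroups contains a regular element. Lemma \ref{fixed} now contradicts (b).
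\end{Proof}

\subsection{From periods to torsion}
For the converse we turn a large value of $t_p$ into a torsion point which is highly divisible at almost all primes, but not at one chosen prime. It plays the part of the number $16$ in Wang's counterexample.

\begin{Proposition}\label{wang}
Let $A/k$ have dimension $g\ge1$, and suppose that $G_k$ acts trivially on $A[2p]$ and $\mu_p$. Put $r=2g(p^2-1)$. There are an abelian variety $B/k$ of dimension $r^2/2$, a point $P\in B(k)$ and a prime $v$ such that
\begin{enumerate}
\item $P\in p^jB(k_w)$ whenever $jr<t_p(A/k)$ and $w\nmid p$ is a prime of good reduction for $B$;
\item $P\notin p^{4g}B(k_v)$.
\end{enumerate}
\end{Proposition}

\begin{Proof}
Take a finite prime $v\nmid p$. Adjoin to $k$ the $p$-th roots of two elements which form a basis of $k_v^\times/k_v^{\times p}$. This gives an extension $L/k$ with group $H\simeq(\Z/p\Z)^2$, whose decomposition group at $v$ is all of $H$. Let $A'$ be the quotient by $A$ of the Weil restriction of $A_L$ to $k$. Then $V'=V_pA'$ has dimension $r$, and over $\overline\Q_p$
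\begin{equation}\label{twists}
V'\simeq\bigoplus_{\chi\ne1}V_pA\otimes\chi\,,
\end{equation}
where $\chi$ runs over the nontrivial characters of $H$. Each $\sigma\in G_k$ lies in the kernel of some such $\chi$, so $\ord_p\det(1-\sigma\mid V')\ge t_p(A/k)$.

Let $\Lambda$ be the $\Z_p$-algebra generated by $G_k$ in $\End(T_pA')$. The image of $G_k$ is a pro-$p$ group, so $\Lambda$ is a local ring with residue field $\F_p$, and every $\sigma\in G_k$ has residue $1$. Let $G_k$ act on functions on $\Lambda$ by $(\sigma\phi)(x)=\phi(x\sigma)$. Dualizing $\Lambda\subset\End(V')$ shows that $\Hom(\Lambda,\Q_p)$ is a quotient of $V'^{\,r}$, and so a direct summand by theorem \ref{Faltings}. Hence some $G_k$-stable lattice in $V'^{\,r}$ has $\Hom(\Lambda,\Z_p)$ as a direct summand. This lattice is the Tate module of an abelian variety $B$ isogenous to $A'^{\,r}$, and
\[ Y:=\Hom(\Lambda,\Q_p/\Z_p)\subset B[p^\infty]\,.\]
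The residue map $\Lambda\to\F_p\simeq\frac1p\Z/\Z$ is a $G_k$-invariant element of $Y$. Let $P\in B(k)$ be this point of order $p$.

For $\sigma\in G_k$, the group $Y^\sigma$ is the Pontryagin dual of the left $\Lambda$-module $C=\Lambda/\Lambda(\sigma-1)$. If $p^jC=0$, then $p^j\in\Lambda(\sigma-1)$, and taking determinants on $V'$ gives $jr\ge t_p(A/k)$. So for $jr<t_p(A/k)$ the submodule $C[p^j]$ is proper. It therefore lies in the unique maximal submodule of $C$, which is the kernel of $P$. By duality, $P\in p^jY^\sigma$. Taking for $\sigma$ a Frobenius element at $w$ proves (1).

For (2), choose $\sigma_1,\sigma_2$ in a decomposition group at $v$ whose images generate $H$. For $l=1,2$ put
\[ F_l(X)=\prod_\zeta\prod_\omega(X-\zeta\omega)\in\Z_p[X]\,,\]
where $\zeta$ runs over the primitive $p$-th roots of unity and $\omega$ over the $2g$ eigenvalues of $\sigma_l$ on $V_pA$. On each summand of (\ref{twists}) at least one of the $F_l(\sigma_l)$ vanishes. So $F_1(\sigma_1)F_2(\sigma_2)$ kills $B[p^\infty]$, and $F_1(1)F_2(1)$ kills $B(k_v)[p^\infty]$. Since $\omega\equiv1\bmod2p$, each factor $1-\zeta\omega$ has valuation $1/(p-1)$, and $\ord_pF_l(1)=2g$. Thus $B(k_v)$ has no point of order $p^{4g+1}$, and (2) follows.
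\end{Proof}

\begin{Proof}[Proof that (1) implies (2) in Theorem \ref{uniform}]
Let $A/k$ belong to $\mathcal A(g,d)$. Replace $k$ by $k(A[2p],\mu_p)$. This does not decrease $t_p$, and the new degree is bounded in terms of $g$, $d$ and $p$. Take $r$, $B$, $P$ and $v$ from proposition \ref{wang}. By local duality there is an $\alpha_v\in\HH^1(k_v,B^\vee)[p^{4g}]$ with $\langle P,\alpha_v\rangle_v\ne0$. Let $S$ be a large set for $B[p]$ containing $v$, and prescribe the trivial class at its other primes.

By (1), this problem has a solution whose period divides an integer depending only on $g$, $d$ and $p$. Its $p$-primary component $\alpha$ is a solution killed by $p^j$, where $j=j(g,d,p)$. If $jr<t_p(A/k)$, then $\langle P,\alpha\rangle_w=0$ for all $w\ne v$, contrary to (\ref{reciprocity}). So $t_p(A/k)\le jr\le2gj(p^2-1)$.
\end{Proof}

\begin{Remark}
For a fixed $A$ one can make $t_p(A/k)$ as large as one likes by enlarging $k$. The last proof therefore shows, unconditionally, that the period of a solution cannot be bounded in terms of the level and the dimension alone. In this respect abelian varieties differ from the classical case, where the factor $2$ serves for all number fields.
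\end{Remark}

\end{document}
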